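\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\pop}{\mathfrak{P}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\CT}{CT}

\title[The stable range of the Chari-Loktev bases]{The stable range of the Chari-Loktev bases\\ for local Weyl modules of $\mathfrak{sl}_{r+1}[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67 (17B10, 05E05)}
\keywords{current algebra, Weyl module, Chari-Loktev basis, stability, vertex operator}

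\begin{document}
\begin{abstract}
The Chari-Loktev basis vectors of the local Weyl modules $W(\lambda+k\theta)$ are known to be independent of $k$ for large $k$. We give a necessary and sufficient condition for a partition overlaid pattern to be stable together with its restrictions, and a combinatorial formula for the exact threshold of every regular pattern. All patterns are regular if $r\le2$ and, in any rank, along suitable chains exhausting the level one modules. The basis of a weight space of depth $D$ is stable for $k\ge D+\min\{D,\sqrt{(r-1)D}\}$, and the value $2D$ is needed when $r\ge D+4$. This disproves the expectation that the bases stabilize as soon as the weight spaces do.
\end{abstract}
\maketitle

\section{Introduction}
Let $\lieg=\mathfrak{sl}_{r+1}$, with highest root $\theta$. Chari and Pressley \cite{CP} attached a local Weyl module $W(\lambda)$ of the current algebra $\lieg[t]$ to each dominant integral weight $\lambda$. These modules are level one Demazure modules \cite{CL,FoL}, and the chain
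\[W(\lambda)\subset W(\lambda+\theta)\subset W(\lambda+2\theta)\subset\cdots\]
exhausts a level one representation of the affine algebra $\widehat\lieg$. The Chari-Loktev (CL) basis $\{v_\pop\}$ of $W(\lambda)$ \cite{CL} is indexed by the partition overlaid patterns (POPs) of Raghavan, Ravinder and Viswanath \cite{RRV2}. A POP $\pop$ for $\lambda$ has a shift $\pop^k$ for $\lambda+k\theta$. We call $\pop$ \emph{stable} if $v_{\pop^k}=v_\pop$ for all $k\ge0$.

That $\pop^k$ is stable for large $k$ was proved for $r=1$ in \cite{RRV1}, conjectured in general in \cite{RRV2}, and proved by Ravinder \cite{R}. The direct limit has since been studied at the level of indexing sets and characters \cite{BRV}. The best criterion for stability that we know of is still \cite[Theorem 3.4]{R}. It says that $\pop$ is stable if
\begin{equation}\label{e:old}
d_{s,s}\ge d(\pop_s)\qquad(1\le s\le r),
\end{equation}
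where $d_{s,s}$ is a difference of two entries of the pattern and $d(\pop_s)$ is the depth of the restriction $\pop_s$. Under this hypothesis all the restrictions are stable too \cite[Theorem 4.4]{R}.

In this paper we replace \eqref{e:old} by a necessary and sufficient condition (Theorem \ref{MT}). The POPs $\pop_1,\dots,\pop_r$ are all stable if and only if $d_{s,s}\ge N_s$ for all $s$, where $N_s$ is the degree of an explicit polynomial. We show that $N_s\le\min\{B_s,d(\pop_s)\}$, where $B_s$ is piecewise linear in the data of $\pop$; the depth, by contrast, is quadratic. For \emph{regular} POPs, $\pop$ itself is stable if and only if $d_{s,s}\ge B_s$ for all $s$. This settles the question completely for $\mathfrak{sl}_3$, and in every rank for the chains with $\lambda=a\varpi_1+b\varpi_r$. For irregular POPs we have no closed formula for $N_s$, and such a POP can be stable although one of its restrictions is not (Example \ref{x:irr}).

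We then consider whole weight spaces. A weight space of depth $D$ of $W(\lambda+k\theta)$, lying over a weight of the simple module $V(\lambda)$, stops growing by the time $k=D$. The introduction of \cite{RRV1} proposes that the basis vectors have reached their limits once the weight space has, and \cite[\S3.3]{R} asserts that $k\ge D$ suffices. Both statements fail, already for $W(\theta)$ and $\mathfrak{sl}_3$ (Example \ref{x:theta}). We prove that the optimal bound valid in all ranks is $k\ge2D$, and that $k\ge(1+o(1))D$ suffices in fixed rank (Theorem \ref{WT}).

Our tool is the Frenkel-Kac construction \cite{FK}, written in terms of symmetric functions. The appearance of Schur functions in products of its vertex operators is classical; see \cite{S,MY}. For $r=1$ the stable vectors were described in the Fock space in \cite{RRV1}. The idea of working through the restrictions $\pop_s$ one at a time comes from \cite{R}.

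\section{Notation and Preliminaries}
Put $n=r+1$. Weights of $\lieg$ are written as integer $n$-tuples, up to multiples of $(1,\dots,1)$, so that $\theta=(1,0,\dots,0,-1)$. The root vector $x_\gamma$ for $\gamma=\eps_a-\eps_b$ is the matrix unit $E_{a,b}$. The negative roots are $\gamma_{i,j}=\eps_{j+1}-\eps_i$, $1\le i\le j\le r$.

\subsection{Partition overlaid patterns}
A \emph{pattern} with bounding sequence $\lambda$ consists of integer sequences $\lambda^j=(\lambda^j_1,\dots,\lambda^j_j)$, $1\le j\le n$, with $\lambda^n=\lambda$ and
\[d_{i,j}:=\lambda^{j+1}_i-\lambda^j_i\ge0,\qquad d'_{i,j}:=\lambda^j_i-\lambda^{j+1}_{i+1}\ge0\qquad(1\le i\le j\le r).\]
Its weight $\mu$ has coordinates $\mu_j=|\lambda^j|-|\lambda^{j-1}|$, where $|\cdot|$ is the sum of the entries. A \emph{POP} $\pop$ is a pattern together with partitions $\pi^{i,j}$ having at most $d_{i,j}$ parts, each at most $d'_{i,j}$. We pad $\pi^{i,j}$ with zeros to length $d_{i,j}$ and define a sequence $\sigma^{i,j}$ of the same length by
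\[\sigma^{i,j}_p=\pi^{i,j}_p+\sum_{i<q\le j}d'_{q,j}.\]
We call $\sigma^{i,j}$ the \emph{block} in row $j$ and column $i$. It is \emph{diagonal} if $i=j$ and \emph{empty} if $d_{i,j}=0$. The concatenation $\kappa^j$ of $\sigma^{1,j},\dots,\sigma^{j,j}$ is weakly decreasing. Put $D_j=|\kappa^j|$. The \emph{depth} of $\pop$ is $d(\pop)=D_1+\dots+D_r$.

The \emph{restriction} $\pop_s$ is the POP for $\mathfrak{sl}_{n+1-s}$ obtained by deleting all $\lambda^j_i$ and $\pi^{i,j}$ with $i<s$. Thus $\pop_1=\pop$ and $d(\pop_s)=\sum_{s\le i\le j}|\sigma^{i,j}|$. The \emph{shift} $\pop^k$ is obtained by adding $k$ to the first entry and $-k$ to the last entry of each $\lambda^j$, $j\ge2$. The shift adds $k$ to each $d_{j,j}$. It preserves the weight, the partitions $\pi^{i,j}$ and the off-diagonal blocks.

\subsection{Symmetric functions}
We follow \cite[Chapter I]{M} and use plethystic notation. Thus $\Omega[X]=\exp\sum_{m\ge1}p_m[X]/m$, and $p_m[X+cu]=p_m[X]+cu^m$ for an integer $c$ and a variable $u$. Let $\len\kappa$ be the number of nonzero parts of $\kappa$. We need two standard facts.
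\begin{itemize}
\item[(F1)] The coefficient of $u^{|\pi|}$ in $m_\pi[Y+cu]$ is the number $m_\pi[c]$. It is a positive multiple of $\binom{c}{\len\pi}$, and so is nonzero for $c<0$.
\item[(F2)] If $l=\len\kappa$, then $s_\kappa[Y-u]$ has degree $l$ in $u$, with leading coefficient $(-1)^ls_{\kappa-(1^l)}[Y]$.
\end{itemize}
Let $\cA$ be the ring of complex symmetric functions in $n$ independent alphabets $X_1,\dots,X_n$. For $\gamma=\eps_a-\eps_b$ put $X_\gamma=X_a-X_b$, and let $\iota_\gamma$ interchange $X_a$ and $X_b$. Write $\iota_j=\iota_{\gamma_{j,j}}$. For $f\in\cA$, let $f[X+Y\gamma]$ be the result of substituting $X_a+Y$ for $X_a$ and $X_b-Y$ for $X_b$. Let $\deg_\gamma f$ be the degree in $u$ of $f[X+u\gamma]$.

The products $s_{\nu^1}[X_1]\cdots s_{\nu^n}[X_n]$ form a basis of $\cA$. We order partitions first by size and then lexicographically. We order the basis by comparing $\nu^n$ first, then $\nu^{n-1}$, and so on. \emph{Leading terms} refer to this order.

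\subsection{Level one representations and Weyl modules}
Let $\cS\subset\cA$ be the subalgebra generated by the $p_m[X_\gamma]$. By the Frenkel-Kac construction \cite{FK,S} (see \cite[\S14.8]{K} or \cite[\S2.1]{BHY}), the sum of the integrable level one highest weight modules is $\bigoplus_\mu\cS e^\mu$, with $\mu$ running over the weight lattice, and
\begin{equation}\label{e:FK}
\sum_{m}(x_\gamma\otimes t^m)z^{-m-1}\,(fe^\mu)=\pm z^{(\gamma|\mu)}\,\Omega[zX_\gamma]\,f[X-z^{-1}\gamma]\,e^{\mu+\gamma}.
\end{equation}
The sign depends only on $\gamma$ and $\mu$. By \cite{CL,FoL} we may identify $W(\lambda)$ with $\mathbf U(\lieg[t])e^\lambda$.

\section{The main results}
\subsection{The Chari-Loktev bases}
Let $\pop$ be a POP with bounding sequence $\lambda$ and weight $\mu$. Put
\[\rho_\pop=\prod_{j=1}^r\prod_{i=1}^j\Big(\frac1{(\pi^{i,j})!}\prod_{p=1}^{d_{i,j}}x_{\gamma_{i,j}}\otimes t^{\,d'_{i,j}-\pi^{i,j}_p}\Big),\]
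with indices increasing from left to right. Here $\sigma!$ denotes the product of the factorials of the multiplicities of the entries of a sequence $\sigma$, zero included. These factorials are part of the normalization in \cite{RRV1}; they are not displayed in \cite{R}. The vectors $\rho_\pop e^\lambda$ form a basis of $W(\lambda)$ \cite{CL,RRV2}.

For a root $\gamma$, a partition $\sigma$ and $d\in\mathbb Z_{\ge0}\cup\{\infty\}$, define an operator on $\cA$ by
\begin{equation}\label{e:Phi}
\Phi^\gamma_{d,\sigma}f=\sum_{\len\kappa\le d}s_\kappa[X_\gamma]\,g_\kappa,\qquad\text{where}\quad m_\sigma[Y]\,f[X-Y\gamma]=\sum_\kappa s_\kappa[Y]\,g_\kappa .
\end{equation}
It preserves $\cS$, raises degrees by $|\sigma|$, and is linear over the alphabets not occurring in $X_\gamma$. Note that $\Phi^\gamma_{\infty,\sigma}f=m_\sigma[X_\gamma]\,\iota_\gamma f$. Put
\[\Phi_{i,j}=\Phi^{\gamma_{i,j}}_{d_{i,j},\sigma^{i,j}},\qquad R_j=\Phi_{1,j}\Phi_{2,j}\cdots\Phi_{j,j},\qquad f_\pop=R_1R_2\cdots R_r\,1 .\]

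\begin{proposition}\label{p:fock}
We have $\rho_\pop e^\lambda=\pm f_\pop e^\mu$. The leading term of $f_\pop$ is $\prod_js_{\kappa^j}[X_{j+1}]$.
\end{proposition}

We fix the signs by setting $v_\pop=f_\pop e^\mu$. The leading term is unchanged by shifts, so $v_{\pop^k}$ and $v_\pop$ are equal whenever they are proportional. In particular, no other normalization makes an unstable POP stable.

\subsection{The main theorem: the exact condition for stability}
Starting from $f^\infty_{r+1}=1$, define for $s=r,\dots,1$
\[H_s=\Phi_{s,s+1}\cdots\Phi_{s,r}\,f^\infty_{s+1},\qquad f^\infty_s=m_{\pi^{s,s}}[X_{s+1}-X_s]\,\iota_sH_s,\qquad N_s=|\pi^{s,s}|+\deg_{\gamma_{s,s}}H_s .\]
Define also, with the convention $\max\emptyset=0$,
\begin{equation}\label{e:B}
c_s=\max_{j>s,\ d_{s,j}>0}\Big\{\sigma^{s,j}_1+\sum_{s<i<j}(d_{i,j}-d_{s,i})+c_j\Big\},\qquad B_s=c_s+\sum_{j\ge s}|\pi^{j,j}| .
\end{equation}
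None of these objects changes under shifts. Taking the least admissible $j$ shows that $c_s\ge0$.

\begin{definition}
A POP is \emph{regular} if:
\begin{itemize}
\item[(R1)] no two off-diagonal blocks in the same row have an entry in common;
\item[(R2)] if an off-diagonal block $\sigma^{i,j}$ has an entry $0$, then $i=1$ and $d_{j,q}=0$ for all $q>j$.
\end{itemize}
\end{definition}

If $\lambda_2=\dots=\lambda_r$, which is no condition for $r\le2$, then $d_{i,j}=d'_{i,j}=0$ for $1<i<j$, so \emph{every} POP is regular. Each level one module is exhausted by a chain of this kind. For arbitrary $\lambda$, a POP is regular if, for instance, $\pi^{i,j}_1<d'_{i,j}$ for all $2\le i\le j$ (with $\pi^{i,j}_1=0$ for an empty block).

\begin{theorem}\label{MT}
Let $\pop$ be a POP of weight $\mu$.
\begin{enumerate}
\item The POPs $\pop=\pop_1,\pop_2,\dots,\pop_r$ are all stable if and only if $d_{s,s}\ge N_s$ for all $s$. In that case $v_\pop=f^\infty_1e^\mu$.
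\item We have $N_s\le\min\{B_s,d(\pop_s)\}$ for all $s$.
\item If $\pop$ is regular, then $N_s=B_s$ for all $s$, and $\pop$ is stable if and only if $d_{s,s}\ge B_s$ for all $s$. Thus $\pop^k$ is stable exactly when $k\ge\max_s(B_s-d_{s,s})$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) contain the criterion \eqref{e:old}. For $r=2$, part (3) says that $\pop$ is stable if and only if $d_{2,2}\ge|\pi^{2,2}|$ and
\[d_{1,1}\ge|\pi^{1,1}|+|\pi^{2,2}|+\begin{cases}\pi^{1,2}_1+d'_{2,2},&d_{1,2}>0,\\0,&d_{1,2}=0.\end{cases}\]
In \eqref{e:old} the last term is $|\pi^{1,2}|+d_{1,2}d'_{2,2}$.

\begin{example}\label{x:irr}
Regularity cannot be dropped from the criterion in (3). Take the pattern $(1)$, $(1,1)$, $(2,1,1)$, $(2,2,1,0)$ with all partitions zero. Its only nonempty blocks are $\sigma^{1,2}=(0)$ and $\sigma^{2,3}=(1)$, and $N_2=B_2=1>d_{2,2}$. Nevertheless it is stable. Indeed $f_\pop=\iota_{\gamma_{1,2}}p_1[X_4-X_2]$, while $f_{\pop^k}=\iota_1\iota_{\gamma_{1,2}}\iota_2\,p_1[X_4-X_2]$ for $k\ge1$, and both equal $p_1[X_4-X_2]$.
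\end{example}

\subsection{Bases for level one representations}
Let $\mu$ be a weight of the simple $\lieg$-module $V(\lambda)$, and let $D\ge1$. Let $\mathbb P^k$ be the set of POPs with bounding sequence $\lambda+k\theta$, weight $\mu$ and depth $D$. For $k\ge D$, its cardinality is the number of $r$-colored partitions of $D$ \cite[Theorem 5.10]{RRV2}. Hence $\mathcal B^k=\{v_\pop:\pop\in\mathbb P^k\}$ is then a basis of the whole weight space $\cS_De^\mu$, where $\cS_D$ is the part of $\cS$ of degree $D$. If moreover every element of $\mathbb P^k$ is stable, then $\mathcal B^k=\mathcal B^{k+1}=\cdots$ is the limit basis.

\begin{theorem}\label{WT}
\begin{enumerate}
\item Every element of $\mathbb P^k$ is stable if
\[k\ge D+\min\big\{D,\lfloor\sqrt{(r-1)D}\rfloor\big\}.\]
For all $D\ge1$ and $r\ge D+4$ this is optimal: there are $\lambda,\mu$ for which $\mathbb P^{2D-1}$ contains an unstable POP.
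\item If $\lambda_2=\dots=\lambda_r$, every element of $\mathbb P^k$ is stable for $k\ge D+1$. For all $D\ge1$ and $r\ge2$ this is optimal: if $\lambda=\mu=0$, then $\mathbb P^D$ contains an unstable POP.
\end{enumerate}
\end{theorem}

For $3\le r<D+4$ we do not determine the best bound for general $\lambda$.

\begin{example}\label{x:theta}
Let $r=2$, $\lambda=\mu=0$ and $D=1$. Omitting $e^0$, we have
\[\mathcal B^1=\{p_1[X_2-X_1],\,p_1[X_3-X_1]\},\qquad\mathcal B^k=\{p_1[X_2-X_1],\,p_1[X_3-X_2]\}\quad(k\ge2).\]
The unstable vector is $\pm E_{3,1}e^\theta$, with pattern $(0)$, $(0,0)$, $(1,0,-1)$. It has $d_{1,1}=0$, so the inequality $d_{\ell,\ell}\ge k$ used in \cite[\S3.3]{R} does not hold. The main theorem of \cite{R} and the existence of the limit basis are not affected.
\end{example}

\section{Proofs of the main results}
\subsection{The operators $\Phi$}
Let $d<\infty$, let $\sigma$ have length $d$, and take $Y=y_1+\dots+y_d$ and $Y^{-1}=\sum y_p^{-1}$. Put $\Delta=\prod_{p\ne q}(1-y_p/y_q)$, and let $\CT$ be the constant term in the $y_p$. The Cauchy identity and the orthonormality of Schur polynomials give
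\begin{equation}\label{e:CT}
\Phi^\gamma_{d,\sigma}f=\frac1{d!}\CT\big(\Delta\,m_\sigma(Y)\,f[X-Y\gamma]\,\Omega[X_\gamma Y^{-1}]\big).
\end{equation}
We take this as the definition when $\sigma$ has negative entries.

\begin{lemma}\label{l:modes}
Let $f\in\cS$ and $a_p=-\sigma_p-d-(\gamma|\mu)$. Then
\[\frac1{\sigma!}\prod_{p=1}^d(x_\gamma\otimes t^{a_p})\,fe^\mu=\pm(\Phi^\gamma_{d,\sigma}f)\,e^{\mu+d\gamma}.\]
\end{lemma}
\begin{proof}
Applying \eqref{e:FK} $d$ times, in variables $z_p$ with sum $Z$, gives
\[\pm\prod_{p<q}(z_p-z_q)^2\prod_pz_p^{(\gamma|\mu)}\,\Omega[ZX_\gamma]\,f[X-Z^{-1}\gamma]\,e^{\mu+d\gamma}.\]
With $y_p=z_p^{-1}$, the first product is $\pm\Delta\prod z_p^{d-1}$. The coefficient of $\prod z_p^{-a_p-1}$ is therefore $\pm\CT(y^\sigma\Delta f[X-Y\gamma]\Omega[X_\gamma Y^{-1}])e^{\mu+d\gamma}$. Now symmetrize, noting that $m_\sigma$ has $d!/\sigma!$ terms.
\end{proof}

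Consider products of the shape $R_1\cdots R_r1$ in which the blocks are arbitrary sequences, with $d_{j,j}=\infty$ allowed. Call such a product \emph{ordered} if in each row the concatenation $\kappa^j$ of the blocks is weakly decreasing and non-negative.

\begin{lemma}\label{l:lead}
An ordered product has leading term $\prod_js_{\kappa^j}[X_{j+1}]$.
\end{lemma}
\begin{proof}
We may replace an infinite $d_{j,j}$ by a large finite one. The operators $R_1,\dots,R_{j-1}$ are linear over $X_{j+1},\dots,X_n$, and $R_j1$ is homogeneous. So it suffices to show that $R_j1$, specialized at $X_1=\dots=X_j=0$, has leading term $s_{\kappa^j}[X_{j+1}]$.

In $R_j1$, the operator $\Phi_{i,j}$ acts on a function independent of $X_i$. Put $X_i=0$ in \eqref{e:CT}, and replace $\Delta/d!$ by $\prod_{p<q}(1-y_p/y_q)$, whose symmetrization it is. Then $\Phi_{i,j}$ becomes $\sum_\tau S_{\tau_1}\cdots S_{\tau_d}$, summed over the distinct rearrangements $\tau$ of $\sigma^{i,j}$. Here
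\begin{equation}\label{e:bern}
S_mg=\CT\big(y^m\,\Omega[X/y]\,g[X-y]\big)
\end{equation}
is the Bernstein operator in $X=X_{j+1}$, and $S_{\tau_1}\cdots S_{\tau_l}1$ is the Jacobi-Trudi determinant $s_\tau$ \cite[I.5, Example 29]{M}. The specialization is thus $s_{\kappa^j}$ plus a sum of $s_\tau$ over some other rearrangements $\tau$ of $\kappa^j$.

Each such $s_\tau$ is $0$ or $\pm s_\nu$, where $\nu+\delta$ is a rearrangement of $\tau+\delta$ and $\delta$ is the staircase. Then $\nu\le\kappa^j$ in dominance order. Equality would give $\|\tau+\delta\|=\|\kappa^j+\delta\|$, which forces $\tau=\kappa^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fock}]
The factor $(i,j)$ of $\rho_\pop$ acts on a vector whose weight $\mu'$ satisfies $\mu'_i=\lambda^{j+1}_i$ and $\mu'_{j+1}=\lambda^{j+1}_{j+1}+\sum_{i<q\le j}d_{q,j}$. Hence $-(\gamma_{i,j}|\mu')=d_{i,j}+\sum_{i\le q\le j}d'_{q,j}$. So the exponents $d'_{i,j}-\pi^{i,j}_p$ are the $a_p$ of Lemma \ref{l:modes} for $\sigma^{i,j}$. Apply Lemmas \ref{l:modes} and \ref{l:lead}.
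\end{proof}

\subsection{The threshold for one block}
\begin{lemma}\label{l:one}
Let $0\ne f\in\cS$, let $g$ be the leading coefficient in $u$ of $f[X+u\gamma]$, and put $M=|\pi|+\deg_\gamma f$. Then $\Phi^\gamma_{d,\pi}f=\Phi^\gamma_{\infty,\pi}f$ for $d\ge M$. If $M\ge1$, then
\[\Phi^\gamma_{\infty,\pi}f-\Phi^\gamma_{M-1,\pi}f=(-1)^Mm_\pi[-1]\,\Phi^\gamma_{M,(1^M)}g\ne0 .\]
\end{lemma}
\begin{proof}
Replace $Y$ by $Y-u$ in $m_\pi[Y]f[X-Y\gamma]=\sum s_\kappa[Y]g_\kappa$. By (F1), the left side has degree $M$ in $u$, with leading coefficient $m_\pi[-1]\,g[X-Y\gamma]$. By (F2), $M$ is therefore the largest length of a $\kappa$ with $g_\kappa\ne0$, and
\[(-1)^M\sum_{\len\kappa=M}s_{\kappa-(1^M)}[Y]\,g_\kappa=m_\pi[-1]\,g[X-Y\gamma].\]
This proves the first claim. For the identity, specialize $Y$ to $M$ variables, multiply by $y_1\cdots y_M$, and use \eqref{e:CT}.

By Lemma \ref{l:modes}, $\Phi^\gamma_{M,(1^M)}$ is proportional to the action of $F^M$ on $\cS e^\mu$, where $F=x_\gamma\otimes t^a$ and $a=-1-M-(\gamma|\mu)$. With $E=x_{-\gamma}\otimes t^{-a}$, the coroot $[E,F]$ acts on $\cS e^\mu$ by $-(\gamma|\mu)-a=M+1$. The module is integrable, so $F^M$ is injective on $\cS e^\mu$.
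\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}(1)]
If $i<i'\le j'<j$, then $\Phi_{i,j}$ and $\Phi_{i',j'}$ involve disjoint alphabets and commute. We may therefore reorder the product by columns:
\[f_{\pop_s}=\Phi_{s,s}\Phi_{s,s+1}\cdots\Phi_{s,r}\,f_{\pop_{s+1}},\]
where $f_{\pop_s}$ is written in the alphabets $X_s,\dots,X_n$. In the same way $f^\infty_s$ is an ordered product, so $H_s\ne0$.

Suppose that $d_{j,j}\ge N_j$ for all $j>s$. By Lemma \ref{l:one} and descending induction, the $k$-th shift of $\pop_s$ has polynomial $\Phi^{\gamma_{s,s}}_{d_{s,s}+k,\pi^{s,s}}H_s$. If $d_{s,s}\ge N_s$, this equals $f^\infty_s$ for all $k$. Otherwise it takes different values at $k=N_s-d_{s,s}-1$ and $k=N_s-d_{s,s}$.
\end{proof}

\subsection{Computing the degrees}
For $N\in\mathbb Z$, write $f\sim_\beta g\,u^N$ if $f[X+u\beta]$ equals $gu^N$ plus lower powers of $u$. Here $g=0$ is allowed. Let $\sigma+c$ denote $\sigma$ with $c$ added to every entry, and let $\bar\sigma$ denote $\sigma$ with its largest entry $\sigma_1$ removed.

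\begin{lemma}\label{l:deg}
Let $\beta,\gamma$ be roots with $c=(\beta|\gamma)$, let $d<\infty$, and let $f\in\cS$ satisfy $f\sim_\beta gu^N$.
\begin{enumerate}
\item If $c\in\{0,-1\}$ or $d=0$, then $\Phi^\gamma_{d,\sigma}f\sim_\beta\pm(\Phi^\gamma_{d,\sigma+c}\,g)\,u^{N-cd}$.
\item Let $c=1$, $d>0$ and $f\sim_{\beta-\gamma}g'u^{N'}$. Then $\Phi^\gamma_{d,\sigma}f\sim_\beta$ whichever of
\[\pm(\Phi^\gamma_{d,\sigma+1}\,g)\,u^{N-d}\qquad\text{and}\qquad\pm(\Phi^\gamma_{d-1,\bar\sigma}\,g')\,u^{N'+\sigma_1}\]
has the larger exponent, or their sum if the exponents agree.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:FK}, the relation $f\sim_\beta gu^N$ means the following. The element $x_{-\beta}\otimes t^m$ kills $fe^\mu$ for $m>N+(\beta|\mu)-1$, and sends it to $\pm ge^{\mu-\beta}$ for $m=N+(\beta|\mu)-1$.

Apply $x_{-\beta}\otimes t^m$ to the identity of Lemma \ref{l:modes}. Its right side has weight $\mu+d\gamma$, so $m$ corresponds to the exponent $L=m+1-(\beta|\mu)-cd$. In case (1), $x_{-\beta}\otimes t^m$ commutes with all the factors. The result vanishes for $L>N-cd$. For $L=N-cd$ it is the same monomial applied to $\pm ge^{\mu-\beta}$, and on this weight the monomial corresponds to $\sigma+c$.

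In case (2), besides this term there is one term for each $p$. In it the factor $x_\gamma\otimes t^{a_p}$ is replaced by $\pm x_{\gamma-\beta}\otimes t^{m+a_p}$, which commutes with the other factors. This term vanishes for $L>N'+\sigma_p$. For $L=N'+\sigma_1$, only the $p$ with $\sigma_p=\sigma_1$ contribute. Their contributions are equal, and their number is $\sigma!/\bar\sigma!$. On the weight $\mu-\beta+\gamma$ the remaining $d-1$ factors correspond to $\bar\sigma$.
\end{proof}

Let $R^\infty_j$ be $R_j$ with $d_{j,j}$ replaced by $\infty$, and put $G_j=R^\infty_j\cdots R^\infty_r1$. Thus $G_1=f^\infty_1$. After reordering as above, $H_s$ is $G_{s+1}$ with the operators in the columns $i<s$ deleted.

A \emph{route} from $s$ passes through the rows $j=s+1,\dots,r$ carrying a \emph{state} $b<j$, initially $s$. In row $j$ it makes one of two moves.
\begin{itemize}
\item \emph{Stay.} The state remains $b$, and the gain is $-d_{b,j}$. The block $\sigma^{b,j}$ is replaced by $\sigma^{b,j}+1$.
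\item \emph{Switch}, allowed only if $d_{b,j}>0$. The state becomes $j$, and the gain is $\sigma^{b,j}_1+\sum_{b<i<j}d_{i,j}$. The block $\sigma^{b,j}$ is replaced by $\bar\sigma^{b,j}$, and $\sigma^{i,j}$ by $\sigma^{i,j}-1$ for $b<i<j$.
\end{itemize}
In both cases $\pi^{j,j}$ is replaced by the zero partition. Making these replacements in $G_{s+1}$ gives the \emph{product of the route}. The \emph{value} of the route is its total gain. If the switches occur in rows $j_1<\dots<j_m$ and $j_0=s$, the value is
\begin{equation}\label{e:value}
\sum_{a=1}^mv(j_{a-1},j_a)-\sum_{j>j_m}d_{j_m,j},\qquad v(b,j):=\sigma^{b,j}_1+\sum_{b<i<j}(d_{i,j}-d_{b,i}).
\end{equation}
If the last sum is nonzero, the value increases when we add a switch at the first nonempty off-diagonal block of column $j_m$ and stay afterwards only at empty blocks, switching at the others. Hence the maximal value is the number $c_s$ of \eqref{e:B}.

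\begin{proposition}\label{p:route}
We have $G_{s+1}\sim_{\gamma_{s,s}}T_s\,u^{B_s-|\pi^{s,s}|}$, where $T_s$ is a linear combination, with nonzero coefficients, of the products of the routes of maximal value. The same holds for $H_s$, with the columns $i<s$ deleted. Moreover, let $s\le t\le r$, and let $c_{s,t}$ be the largest total gain of a route from $s$ in the rows up to $t$. Then
\begin{equation}\label{e:trunc}
N_s\le c_{s,t}+\sum_{j=s}^t|\pi^{j,j}|+\sum_{j>t}D_j .
\end{equation}
\end{proposition}
\begin{proof}
For $b<j$ we study $G_j=R^\infty_jG_{j+1}$ in the direction $\beta=\eps_j-\eps_b$. For $j=s+1$ and $b=s$ this direction is $\gamma_{s,s}$. Put $\beta'=\beta-\gamma_{b,j}=\eps_j-\eps_{j+1}$. For $i<j$ we have $(\beta|\gamma_{i,j})=\delta_{i,b}$ and $(\beta'|\gamma_{i,j})=-1$. Suppose that
\[G_{j+1}\sim_{\eps_{j+1}-\eps_b}gu^N\qquad\text{and}\qquad G_{j+1}\sim_{\eps_{j+1}-\eps_j}g'u^{N'}.\]
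The reflection $\iota_j$ sends $\beta$ and $\beta'$ to these two directions. By (F1), with $\pi=\pi^{j,j}$, the function $h=m_\pi[X_{j+1}-X_j]\,\iota_jG_{j+1}$ satisfies
\[h\sim_\beta m_\pi[-1](\iota_jg)\,u^{N+|\pi|},\qquad h\sim_{\beta'}m_\pi[-2](\iota_jg')\,u^{N'+|\pi|},\]
and both constants are nonzero.

Now apply $\Phi_{j-1,j},\dots,\Phi_{1,j}$ in turn, using Lemma \ref{l:deg}. For $i>b$ use part (1) in both directions. For $i=b$ use part (2), or part (1) if the block is empty. For $i<b$ use part (1) in the direction $\beta$. The two terms of part (2) are exactly the two moves, and their exponents are $|\pi|$ plus the gain plus $N$ or $N'$, respectively.

Descending induction from $G_{r+1}=1$ proves the first claim, and the same argument applies to $H_s$. For \eqref{e:trunc}, start the induction for $H_s$ at $j=t+1$ instead. There the degree in any direction is at most the total degree, which is at most $\sum_{j>t}D_j$.
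\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}(2)]
Proposition \ref{p:route} gives $N_s\le B_s$. Since $H_s$ is homogeneous of degree $d(\pop_s)-|\pi^{s,s}|$, we also have $N_s\le d(\pop_s)$.
\end{proof}

\subsection{Proof of Theorem \ref{MT}(3)}
Let $\pop$ be regular. The product of any route is ordered: a stay preserves monotonicity by (R1), and a switch preserves non-negativity by (R2). Consider two distinct routes from $s$ and the first row in which they differ. There one of them stays at a nonempty block and the other switches, and the first obtains a strictly larger $|\kappa^j|$ than the second. By Lemma \ref{l:lead}, distinct routes therefore have distinct leading terms. Hence $T_s\ne0$ and $\deg_{\gamma_{s,s}}G_{s+1}=B_s-|\pi^{s,s}|$. The same argument for $H_s$ gives $N_s=B_s$. Sufficiency now follows from part (1).

For necessity, suppose that $\max_s(B_s-d_{s,s})>0$. After a shift we may assume that this maximum is $1$. Then $f_{\pop^1}=f^\infty_1$, and we must show that $f_\pop\ne f^\infty_1$. Let $C=\{s:d_{s,s}=B_s-1\}$, which is nonempty. By Lemma \ref{l:one},
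\begin{align*}
f^\infty_1-f_\pop&=\sum_{s=1}^rR_1\cdots R_{s-1}(R^\infty_s-R_s)G_{s+1}\\
&=\sum_{s\in C}z_s\,R_1\cdots R_{s-1}\,\Phi_{1,s}\cdots\Phi_{s-1,s}\,\Phi^{\gamma_{s,s}}_{B_s,(1^{B_s})}\,T_s
\end{align*}
with nonzero constants $z_s$. Expanding each $T_s$ gives one \emph{summand} for each $s\in C$ and each route of maximal value from $s$. Call $s\in C$ \emph{good} if no off-diagonal block of row $s$ has an entry $0$, and \emph{bad} otherwise.

The summands with $s$ good are ordered products, and their leading terms are distinct. For a fixed $s$ this was shown above. For good $s<s'$, look at row $s'$. In a summand for $s'$, its partition has $\sum_{i<s'}d_{i,s'}+B_{s'}$ nonzero parts, and $B_{s'}\ge1$. In a summand for $s$, it has at most $\sum_{i<s'}d_{i,s'}$.

Let $s$ be bad. Then $d'_{s,s}=0$, so $\pi^{s,s}$ is zero. By (R2), column $s$ has no nonempty off-diagonal block, so $c_s=0$. Since $B_s\ge1$, we have $s<r$. The definitions give the identity
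\[d_{s+1,s+1}=d_{s,s}+d'_{s,s}-d'_{s,s+1},\]
whence
\[B_s+c_{s+1}-1=B_{s+1}-1\le d_{s+1,s+1}\le d_{s,s}=B_s-1 .\]
Thus $s+1\in C$ and $c_{s+1}=0$. By (R2), a nonempty off-diagonal block in column $s+1$ would make $c_{s+1}$ positive, so there is none. Repeating this, we reach a good $t>s$ whose column has no nonempty off-diagonal block.

There is only one route from $s$ and only one from $t$, and neither changes an off-diagonal block. The two summands therefore have the same partitions in the rows $j>t$, while in row $t$ the summand for $t$ has the extra parts $(1^{B_t})$. In the summand for $s$, the rows $j>s$ form an ordered product, and the remaining operators are linear over $X_{s+2},\dots,X_n$. So every term of the summand for $s$ is smaller than the leading term of the summand for $t$.

It follows that good summands exist, and that the largest of their leading terms occurs in no other summand. Hence $f_\pop\ne f^\infty_1$. \qed

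\subsection{Proof of the bounds in Theorem \ref{WT}}
Let $\pop\in\mathbb P^k$, with pattern $(\lambda^j)$. For a nonempty proper subset $S$ of $\{1,\dots,n\}$ we have
\[k\le\lambda^n_1+\dots+\lambda^n_{|S|}-\sum_{i\in S}\mu_i,\]
because $\mu$ is a weight of $V(\lambda)$ and $\lambda^n=\lambda+k\theta$. Put $p_j=|S\cap\{1,\dots,j\}|$. Telescoping the numbers $\sum_{i\le p_j}\lambda^j_i-\sum_{i\in S,\,i\le j}\mu_i$ writes the right side as a sum over $1\le j\le r$. The $j$-th term is
\[A_j=\sum_{i\le p_j}d_{i,j}\quad\text{if }j+1\notin S,\qquad A'_j=\sum_{p_j<i\le j}d'_{i,j}\quad\text{if }j+1\in S.\]
Note that $A_jA'_j\le D_j$.

Given $t\le r$, let $S$ contain $1,\dots,t$ but not $t+1$. For $j=t+1,\dots,r$ in turn, decide whether $j+1\in S$ so as to obtain the smaller term $\eta_j=\min\{A_j,A'_j\}\le\sqrt{D_j}$. This gives
\begin{equation}\label{e:slack}
k\le d_{t,t}+a_t+\sum_{j>t}\eta_j,\qquad a_t:=\sum_{i<t}d_{i,t}.
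\end{equation}

(1) Fix $s$. Let $t\ge s$ be least with $d'_{t,t}>0$, and let $t=r$ if there is no such index. For $s\le j<t$ we have $d'_{j,j}=0$ and $|\pi^{j,j}|=0$. In particular $\lambda^s_s=\lambda^t_t$, so
\[d_{s,s}-d_{t,t}=\lambda^{s+1}_s-\lambda^{t+1}_t\ge0,\]
because $\lambda^{j+1}_j$ is weakly decreasing in $j$. From $\sigma^{b,j}_1\le\sum_{b\le i\le j}d'_{i,j}$ we get
\[v(b,j)\le\lambda^{b+1}_b-\lambda^{j+1}_j+d'_{j,j}.\]
A route can switch in row $t$ only if $s<t$ and $a_t>0$. Put $\epsilon=1$ in that case and $\epsilon=0$ otherwise. Summing as in \eqref{e:value} gives $c_{s,t}\le d_{s,s}-d_{t,t}+\epsilon d'_{t,t}$. By \eqref{e:trunc},
\[N_s-d_{s,s}\le-d_{t,t}+\epsilon d'_{t,t}+|\pi^{t,t}|+\sum_{j>t}D_j .\]
If $d'_{t,t}=0$, then $t=r$ and the right side is at most $0$. Otherwise
\[a_t+\epsilon d'_{t,t}+|\pi^{t,t}|\le a_td'_{t,t}+|\pi^{t,t}|+\epsilon\le D_t+\epsilon,\]
and $\epsilon=1$ implies $t\ge2$ and $D_t\ge1$. So \eqref{e:slack} gives
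\[N_s-d_{s,s}\le D-k+\sum_{j=2}^r\sqrt{D_j}\le D-k+\min\big\{D,\sqrt{(r-1)D}\big\}.\]
The left side is an integer, so it is at most $0$ in the stated range. Apply Theorem \ref{MT}(1).

(2) Here $d_{i,j}=d'_{i,j}=0$ for $1<i<j$. Hence $\eta_j=\min\{d_{1,j},d'_{j,j}\}$, and $D_j=d_{1,j}d'_{j,j}+|\pi^{1,j}|+|\pi^{j,j}|$ for $j\ge2$.

Let $s\ge2$, and choose $t$ as in (1). Then $B_s=\sum_{j\ge t}|\pi^{j,j}|$, which is $0$ if $d'_{t,t}=0$. Otherwise \eqref{e:slack} gives
\[d_{s,s}\ge d_{t,t}\ge k-\sum_{j\ge t}d_{1,j}d'_{j,j}\ge k-D+B_s.\]
For $s=1$, either $c_1=0$, or $c_1\le\pi^{1,j}_1+d'_{j,j}$ for some $j\ge2$ with $d_{1,j}>0$. Since $\min\{a,b\}+b\le ab+1$ for integers $a\ge1$ and $b\ge0$, we get $B_1+\sum_{j\ge2}\eta_j\le D+1$. Now \eqref{e:slack} with $t=1$ gives $d_{1,1}\ge k-D-1+B_1$. So $d_{s,s}\ge B_s$ for all $s$ when $k\ge D+1$. \qed

\subsection{Proof of optimality in Theorem \ref{WT}}
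For (2), take $\lambda^1=(0)$, $\lambda^2=(D-1,1-D)$ and $\lambda^j=(D,0,\dots,0,-D)$ for $j\ge3$. Let $\pi^{1,1}=(D-1)$, and let the other partitions be zero. This POP is regular, of weight $0$ and depth $D$, and $B_1=D>d_{1,1}$. It is unstable by Theorem \ref{MT}(3).

For (1), let $r\ge D+4$. Let $\pop$ have all partitions zero and the pattern
\begin{gather*}
\lambda^1=(2D),\quad\lambda^2=(3D-1,-2D),\quad\lambda^3=(3D-1,0,-4D),\quad\lambda^4=(5D-1,D-1,0,-4D),\\
\lambda^j=(5D-1,\,3D-1,\,a,\,0,\dots,0,\,-4D-a)\quad\text{with }a=\min\{j-5,D\},\quad5\le j\le n .
\end{gather*}
Its weight is $\mu=(2D,-D-1,-2D,3D-1,2D,0,\dots,0)$. Its bounding sequence is $\lambda+(2D-1)\theta$, where $\lambda=(3D,3D-1,D,0,\dots,0,-3D-1)$. This $\lambda$ is dominant and majorizes $\mu$, so $\mu$ is a weight of $V(\lambda)$. The nonempty off-diagonal blocks are
\[\sigma^{1,3}=\sigma^{2,4}=(0^{2D}),\qquad\sigma^{2,3}=(0^{D-1})\ \ (\text{if }D>1),\qquad\sigma^{3,j}=(1)\quad(5\le j\le D+4).\]
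So $\pop\in\mathbb P^{2D-1}$. We have $d_{1,1}=D-1$, and $d_{s,s}\ge2D$ for $s\ge2$. By Theorem \ref{MT}(1) and (2), the POPs $\pop_2,\dots,\pop_r$ are stable. By Theorem \ref{MT}(1), it now suffices to prove that $N_1=D$.

We compute $H_1=G_2$. The function $G_5=\Phi_{3,5}\cdots\Phi_{3,D+4}1$ involves only $X_3,X_6,\dots,X_n$, so $G_4=G_5$. By Lemma \ref{l:one}, $\Phi_{1,3}$ acts as $\iota_{\gamma_{1,3}}$ in degree $D$. Hence
\[H_1=\iota_2\,\iota_{\gamma_{1,3}}\,\Phi_{2,3}\,\iota_3\,G_5.\]
Set $X_5=\dots=X_n=0$. Each $\Phi_{3,j}$ becomes the operator $S_1$ of \eqref{e:bern} in the alphabet $-X_3$, so $G_5$ becomes $e_D[-X_3]=(-1)^Dh_D[X_3]$. Next,
\[h_D[X_4-Y]=\sum_m(-1)^me_m[Y]\,h_{D-m}[X_4],\]
and the truncation in \eqref{e:Phi} with $d=D-1$ removes only the term $m=D$. Thus $\Phi_{2,3}\,h_D[X_4]=h_D[X_2]-(-1)^De_D[X_4-X_2]$. Therefore $H_1$ specializes to
\[(-1)^Dh_D[X_3]-e_D[X_1-X_3].\]
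By (F2), this has degree $D$ in $u$ after the substitution $X_1\mapsto X_1-u$, $X_2\mapsto X_2+u$. Since $N_1\le d(\pop)=D$, we conclude that $N_1=D>d_{1,1}$, and $\pop$ is unstable. \qed

\end{document}
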